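\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\renewcommand\P{\mathcal P}
\renewcommand\phi\varphi
\newcommand\N{\mathbb N}
\newcommand\X{\mathcal X}
\newcommand\Fm{\mathtt{Fm}}
\newcommand\ilor{\mathbin{{\vee}\mkern-8mu{\vee}}}
\newcommand\iland{\mathbin{{\wedge}\mkern-8mu{\wedge}}}
\newcommand\ilnot{\mathord{\lnot\mkern-8mu\lnot}}
\newcommand\ibot{\mathord{\bot\mkern-10mu\bot}}
\newcommand\slnot{\mathord{\sim}}
\newcommand\up{\mathord{\uparrow}}
\newcommand\dwn{\mathord{\downarrow}}
\newcommand\NB{\mathrm{NB}}
\newcommand\PVA{\mathrm{PVA}}
\newcommand\IND{\mathrm{IND}}
\newcommand\PT{\mathrm{PT}^+}
\newcommand\PH{\mathrm{PH}}
\newcommand\Sch{\mathrm{Sch}}
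\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Axiomatising the Propositional Logic of Team Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engstr\"om and Lorimer-Olsson introduced the Logic of Team Properties, LTP,
proved a labelled deduction system complete for it, and axiomatised the team
logic $\PT$ as a fragment of it. We extend their axiomatisation of valuational
team semantics from $\PT$ to the whole language of LTP, with arbitrary sets of
premises. We then take up their question whether labels can be avoided. The
logic of a class of Boolean algebras has a finite schematic proof system if
and only if the sizes of the algebras have a finite bound. For every other
class, and so for LTP, each axiomatisation contains non-canonical formulas
with arbitrarily many variables. Finally, it is undecidable whether a finite
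algebra is a model of LTP.
\end{abstract}

\maketitle

\section{Introduction}

In team semantics, which goes back to Hodges \cite{Hodges} and V\"a\"an\"anen
\cite{Vaananen}, a formula is evaluated on a set of assignments. The
propositional logics obtained in this way \cite{YV} are usually not closed
under substitution. Engstr\"om and Lorimer-Olsson \cite{EL} restore
substitutionality by taking the teams to be the elements of a Boolean algebra
$B$ and letting variables denote arbitrary subsets of $B$. Their \emph{Logic
of Team Properties}, LTP, has external connectives for the set-theoretic
operations of $\P B$, and internal connectives for the operations of $B$
applied pointwise. They prove two main theorems about it, and this paper
continues from both.

\subsection{Valuational semantics and axioms}

The usual semantics, on teams of valuations, is a single interpretation $H_V$
of the language of LTP. By \cite[Theorem~6.7]{EL}, entailment under $H_V$
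agrees with LTP-entailment from the \emph{principal variable axioms} $\PVA$,
provided all formulas belong to the fragment $\PT$. That fragment is not
closed under external negation, internal negation or internal conjunction, and
the equivalence fails for the full language.

Theorem~\ref{thm:val} removes the restriction. If $\PVA$ is supplemented by
axioms saying that the variables are independent, then the equivalence holds
for all formulas and all sets of premises. The theorem also identifies the
logic axiomatised by $\PVA$ alone, and shows that both logics are decidable.

\subsection{Labels and schematic proof systems}

The completeness theorem \cite[Theorem~3.6]{EL} concerns a natural deduction
system in which labels name elements of $B$. In \cite[Section~2.1]{EL} the
authors ask whether a complete system can be given without labels, in
particular in Hilbert style.

Two weak positive answers are available. The theorems of LTP are those of the
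hyperboolean modal logic of Goranko and Vakarelov \cite{GV}, whose calculus
uses a rule with a freshness condition on a variable. Also, the general method
of Hodkinson, Mikul\'as and Venema \cite{HMV} produces an infinite recursive
list of axioms. What remains is whether finitely many schemes without side
conditions suffice. Failing this, one could hope for an infinite list of
canonical axioms, such as Sahlqvist formulas, since LTP as a whole is
canonical by a theorem of Goldblatt \cite{Goldblatt}.

We show that neither is possible. For each $k$ we write down a theorem of LTP
that does not follow from all its canonical theorems together with all its
theorems in $k$ variables (Theorem~\ref{thm:main}). The proof applies to the
logic of any class of Boolean algebras of unbounded size, for example to the
single algebra $\P 2^\N$ of teams of valuations. It thereby determines exactly
which classes have a finite schematic proof system
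(Theorem~\ref{thm:dichotomy}). In addition, no algorithm recognises the finite
models of LTP (Theorem~\ref{thm:undec}).

\subsection{Related constructions}

The strongest earlier negative result on LTP known to us is its
undecidability, due to Knudstorp \cite{Knudstorp}. This does not exclude a
finite axiomatisation. The same paper reports an unpublished proof that the
modal logic of all semilattices is not finitely axiomatisable, a statement
strengthened by Corollary~\ref{cor:lattices} below. Medvedev's logic, which
speaks only of the order of finite Boolean algebras, is not finitely
axiomatisable \cite{MSS} and has recently been proved undecidable
\cite{AK,Pawlowski}. It follows that the logic of the class of all finite
Boolean algebras is not recursively enumerable. No argument of that kind can
apply to LTP, which is recursively enumerable.

Several of our methods are borrowed. Splitting an atom into many
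indistinguishable pieces is a standard way to obtain lower bounds on the
number of variables, see Andr\'eka \cite{Andreka}. Chromatic numbers were
used against finite axiomatisability by Hughes \cite{Hughes}. Hodkinson and
Venema \cite{HV} ruled out canonical axiomatisations by building algebras
whose chromatic number drops in the canonical extension; see also
\cite{BH,Kikot}. We follow their strategy, with the Borsuk--Ulam theorem in
place of their random graphs. The main new work is to encode graphs in
powersets of Boolean algebras.

On the valuational side, Knudstorp \cite[Appendix~A]{Knudstorp} and Aloni et
al.\ \cite{ABBBK} interpret team logics in modal logics of joins, over
powersets and distributive semilattices respectively. Part (3) of
Theorem~\ref{thm:val} is close to these results. Parts (1) and (2) must in
addition handle connectives that look outside the current team.

\subsection{Structure of this paper}

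Section~\ref{sec:logic} recalls LTP and introduces a three-element frame used
in all later sections. Section~\ref{sec:val} treats valuational semantics,
Section~\ref{sec:labels} proof systems without labels, and
Section~\ref{sec:finite} finite models. We end with some open questions.

\section{The Logic of Team Properties}\label{sec:logic}

We use the notation of \cite{EL}. The set $\Fm$ of formulas is generated from
variables $P_0,P_1,\dots$ by the external connectives $\bot,\lnot,\lor,\land$
and the internal connectives $\ibot,\ilnot,\ilor,\iland$. It will be useful to
interpret it over more general structures than Boolean algebras.

\begin{defin}
A \emph{frame} is a set $F$ with an element $0$, an involution $-$, and a
ternary relation, written $z\in x+y$. The algebra $\P F$ interprets the
external connectives set-theoretically, and
\begin{align*}
\ibot&=\{0\}, & X\ilor Y&=\{z\mid z\in x+y\text{ for some }x\in X,\ y\in Y\},\\
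\ilnot X&=\{-x\mid x\in X\}, & X\iland Y&=\ilnot(\ilnot X\ilor\ilnot Y).
\end{align*}
For a homomorphism $H:\Fm\to\P F$ we write $\Delta\vDash_H\phi$ if
$\bigcap_{\delta\in\Delta}H(\delta)\subseteq H(\phi)$. A formula $\phi$ is
\emph{valid} in $F$ if $H(\phi)=F$ for all such $H$.
\end{defin}

A Boolean algebra $(B,0,-,+,\cdot)$ is a frame, with $z\in x+y$ meaning
$z=x+y$. Entailment in LTP, $\Delta\vDash\phi$, means that
$\Delta\vDash_H\phi$ for all Boolean algebras $B$ and all $H:\Fm\to\P B$. For
a class $\X$ of Boolean algebras, $\Log(\X)$ is the set of formulas valid in
all its members. The class is \emph{bounded} if some natural number bounds the
sizes of its members.

Besides $\top$, $\to$ and $\leftrightarrow$ we use the abbreviations
\begin{gather*}
\NB=\lnot\ibot,\qquad \up\phi=\phi\ilor\top,\qquad \dwn\phi=\phi\iland\top,\\
\Box\phi=\lnot\up\dwn\lnot\phi,\qquad \slnot\phi=\lnot\up(\dwn\phi\land\NB).
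\end{gather*}
The following facts about $H:\Fm\to\P B$ are from
\cite[Section~4, Theorem~6.4 and Lemma~6.5]{EL}. The set $H(\Box\phi)$ is $B$
if $H(\phi)=B$, and is empty otherwise. We have $H(\phi\ilor\slnot\phi)=B$ iff
$H(\phi)$ is a principal ideal $[0,a]$, and in that case
$H(\slnot\phi)=[0,-a]$.

\subsection{Reductions}

\begin{defin}
A \emph{reduction} $f:F\to F'$ is a surjective bounded morphism. That is, $f$
is onto, $f(-x)=-f(x)$, $f(x)=0$ iff $x=0$, and
\begin{itemize}
\item (forth) if $z\in x+y$ then $f(z)\in f(x)+f(y)$;
\item (back) if $f(z)\in s+t$ then $z\in x+y$ for some $x,y$ with $f(x)=s$ and
$f(y)=t$.
\end{itemize}
\end{defin}

These conditions say that $f^{-1}:\P F'\to\P F$ is an embedding of algebras.
Hence every formula valid in $F$ is valid in $F'$. Products of frames are
defined coordinatewise, and a product of reductions is a reduction.

\begin{defin}
The frame $T$ has elements $0,*,1$, with $-0=1$ and ${-}{*}=*$. For $t\in T$,
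\[
0+t=t+0=\{t\},\qquad 1+t=t+1=\{1\},\qquad {*}+{*}=\{*,1\}.
\]
\end{defin}

\begin{lemma}\label{lem:T}
If a Boolean algebra $B$ has at least four elements, then the map $B\to T$
that preserves $0$ and $1$ and sends everything else to $*$ is a reduction. If
$B$ has at least $4^n$ elements, where $n\geq1$, then $B$ reduces to $T^n$.
\end{lemma}
\begin{proof}
For the first statement only the back condition for ${*}+{*}$ needs comment.
If $z\neq0,1$ use $z=z+z$, and if $z=1$ use $z=a+(-a)$ with $a\neq 0,1$. For
the second, $B$ has a partition of $1$ into $2n$ non-zero elements. Grouping
these in pairs writes $B$ as a product of $n$ algebras with at least four
elements each.
\end{proof}

\section{Axiomatising valuational team semantics}\label{sec:val}

The valuation homomorphism $H_V:\Fm\to\P\P2^\N$ is given by
$H_V(P_i)=\P\{v\in2^\N\mid v(i)=1\}$. A homomorphism $H:\Fm\to\P B$ \emph{has
principal variables} if each $H(P_i)$ is of the form $[0,a_i]$. This is what
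is expressed by
\[
\PVA=\{\Box(P_i\ilor\slnot P_i)\mid i\in\N\}.
\]
For $k\geq1$ and $s\in2^k$, let $\chi_s$ be the external conjunction, over
$i<k$, of $P_i$ if $s(i)=1$ and of $\slnot P_i$ if $s(i)=0$. If $H$ has
principal variables then $H(\chi_s)=[0,a_s]$, where $a_s$ is the corresponding
meet of elements $a_i$ and $-a_i$. For $H_V$ the element $a_s$ is the cylinder
$[s]$ of all valuations extending $s$.

\begin{defin}
The \emph{independence axioms} are
\[
\IND=\{\lnot\Box\lnot(\chi_s\land\NB)\mid k\geq 1,\ s\in2^k\}.
\]
\end{defin}

In the presence of $\PVA$ they say that every $a_s$ is non-zero.

\begin{thm}\label{thm:val}
Let $\Delta\cup\{\phi\}\subseteq\Fm$.
\begin{enumerate}
\item $\PVA,\IND,\Delta\vDash\phi$ iff $\Delta\vDash_{H_V}\phi$.
\item $\PVA,\Delta\vDash\phi$ iff $\Delta\vDash_H\phi$ for all sets $S$ and
all $H:\Fm\to\P\P S$ with principal variables.
\item If all formulas in $\Delta\cup\{\phi\}$ are built from $P_i$,
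$\slnot P_i$ and $\ibot$ by $\ilor$ and the external connectives, then $\IND$
can be omitted from \textup{(1)}.
\end{enumerate}
For finite $\Delta$ the relations in \textup{(1)} and \textup{(2)} are
decidable.
\end{thm}

The fragment in (3) includes $\PT$, so \cite[Theorem~6.7]{EL} is a special
case. In general $\IND$ cannot be omitted: it is true under $H_V$, but not
when all $a_i$ are $0$.

For $H:\Fm\to\P B$ with principal variables and $b\in B$, put
\[
\supp_k(b)=\{s\in2^k\mid b\cdot a_s\neq0\}.
\]
The \emph{$k$-pattern} of $(H,b)$ consists of $\supp_k(b)$, $\supp_k(-b)$, and
the set of those $s\in2^k$ for which $a_s$ is an atom.

\begin{lemma}\label{lem:pattern}
If the variables of $\phi$ are among $P_0,\dots,P_{k-1}$, then the $k$-pattern
of $(H,b)$ determines whether $b\in H(\phi)$. If $\phi$ is in the fragment of
Theorem~\ref{thm:val}(3), then $\supp_k(b)$ alone determines it.
\end{lemma}
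\begin{proof}
We have $B\cong\prod_{s\in2^k}[0,a_s]$. Let $F_s$ be the one-element Boolean
algebra if $a_s=0$, the two-element one if $a_s$ is an atom, and $T$
otherwise. Lemma~\ref{lem:T} gives a reduction $f:B\to F=\prod_sF_s$, and the
pattern determines both $F$ and $f(b)$. For $i<k$ let $H'(P_i)$ consist of the
tuples in $F$ that are $0$ at every $s$ with $s(i)=0$. Then
$H(P_i)=f^{-1}H'(P_i)$. Thus $b\in H(\phi)$ iff $f(b)\in H'(\phi)$.

The second statement is proved by induction on $\phi$, and only the step for
$\ilor$ is not immediate. Suppose that $b=b_1+b_2$, and that an element $b'$
of another algebra, with generators $a_i'$, has the same support as $b$. Put
$b_j'=b'\cdot\sum\{a_s'\mid s\in\supp_k(b_j)\}$. Since
$\supp_k(b)=\supp_k(b_1)\cup\supp_k(b_2)$, we get $b'=b_1'+b_2'$ and
$\supp_k(b_j')=\supp_k(b_j)$. The induction hypothesis now applies.
\end{proof}

To allow infinitely many premises we need one team that has the right pattern
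for every $k$.

\begin{lemma}\label{lem:team}
If $K$ and $L$ are closed subsets of $2^\N$ with $K\cup L=2^\N$, then there is
a set $X$ with closure $K$ whose complement has closure $L$.
\end{lemma}
\begin{proof}
Let $D$ be dense with dense complement. Writing $K^\circ,L^\circ$ for the
interiors, put
\[
X=(K\setminus K^\circ)\cup(2^\N\setminus L)\cup(D\cap K^\circ\cap L^\circ).
\]
Then $X\subseteq K$ and $2^\N\setminus X\subseteq L$. Let $U$ be open.

Suppose $U$ meets $K$. If it does not meet $K\setminus K^\circ$, then
$U\cap K^\circ$ is a non-empty open set. This set either meets
$2^\N\setminus L$, or lies in $L^\circ$ and meets $D$. In all cases $U$ meets
$X$.

Suppose $U$ meets $L$. If $U\nsubseteq K$ then $U\nsubseteq X$. Otherwise
$U\subseteq K^\circ$, and $U$ contains a point of $L\setminus L^\circ$ or of
$L^\circ\setminus D$. Such a point is not in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
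The implications from left to right are clear. For the converses, let
$H:\Fm\to\P B$ have principal variables, and let $b$ satisfy $\Delta$ but not
$\phi$. For $c\in B$ define the closed set
\[
K_c=\{v\in2^\N\mid v{\restriction}k\in\supp_k(c)\text{ for all }k\geq 1\}.
\]
Every member of $\supp_k(c)$ has an extension in $\supp_{k+1}(c)$. So $[s]$
meets $K_c$ iff $c\cdot a_s\neq0$. The team $K_b$ therefore has the same
supports as $b$, and (3) follows from Lemma~\ref{lem:pattern}.

For (1) we may assume that all $a_s$ are non-zero. Then none of them is an
atom, and $K_b\cup K_{-b}=2^\N$. Let $X$ be given by Lemma~\ref{lem:team} for
$K_b$ and $K_{-b}$. A cylinder meets a set iff it meets its closure, so
$(H_V,X)$ and $(H,b)$ have the same $k$-pattern for every $k$. Hence $X$
satisfies $\Delta$ but not $\phi$.

For (2) let $e:B\to\P S$ be the Stone embedding, where $S$ is the set of
ultrafilters of $B$. The set $e(a)$ is a singleton iff $a$ is an atom. So if
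$H'(P_i)=\P e(a_i)$, then $(H',e(b))$ and $(H,b)$ have the same patterns.

Finally, every $k$-pattern occurs in a finite Boolean algebra with at most
$2^{k+1}$ atoms, where formulas can be evaluated effectively. The patterns
occurring under $H_V$ are exactly those in which no $a_s$ is zero or an atom.
This gives decidability.
\end{proof}

\subsection{Schematic validity}

Let $\Sch$ be the set of formulas all of whose substitution instances hold of
every team under $H_V$. This is the largest substitution-closed set of
formulas that is sound for valuational semantics.

\begin{prop}\label{prop:sch}
A formula belongs to $\Sch$ iff it is valid in $T^n$ for all $n\geq1$.
Consequently $\Log(\X)\subseteq\Sch$ for every unbounded class $\X$.
\end{prop}
\begin{proof}
If $\phi$ is valid in all $T^n$ then so is each substitution instance $\psi$.
By the proof of Lemma~\ref{lem:pattern}, $H_V(\psi)$ is the preimage of a
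value of $\psi$ in some $T^{2^k}$. Thus $\phi\in\Sch$.

Conversely, partition $2^\N$ into non-empty clopen sets $C_1,\dots,C_n$, and
let $f:\P2^\N\cong\prod_j\P C_j\to T^n$ be the resulting reduction. A suitable
internal disjunction $\delta_j$ of formulas $\chi_s$ has
$H_V(\delta_j)=\P C_j$. Put
\[
\theta_{j,0}=\ibot,\qquad
\theta_{j,1}=\delta_j\land\ilnot\slnot\delta_j,\qquad
\theta_{j,*}=\delta_j\land\NB\land\lnot\theta_{j,1}.
\]
Then $H_V(\theta_{j,1})=\{C_j\}$, and
$f^{-1}\{t\}=H_V(\theta_{1,t_1}\ilor\cdots\ilor\theta_{n,t_n})$ for all
$t\in T^n$. So for each $H:\Fm\to\P T^n$ there is a substitution $\sigma$ with
$H_V\circ\sigma=f^{-1}\circ H$. It follows that all members of $\Sch$ are
valid in $T^n$. The last statement follows from Lemma~\ref{lem:T}.
\end{proof}

\section{Completeness without labels}\label{sec:labels}

We use some standard notions from modal logic, see \cite[Chapter~5]{BRV}. A
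\emph{BAO} is a Boolean algebra with a constant $\ibot$ and operations
$\ilnot,\ilor,\iland$ that preserve finite joins, including the empty one, in
each argument. We write $\Sigma\vdash\phi$ if $\phi$ is valid in every BAO in
which $\Sigma$ is valid. Equivalently, $\phi$ is derivable when the members of
$\Sigma$ are added as axiom schemes to the finite Hilbert system of the
minimal normal modal logic of this signature. The set $\Sigma$
\emph{axiomatises} $\{\phi\mid\Sigma\vdash\phi\}$. A formula is
\emph{canonical} if its validity is preserved from every BAO to its canonical
extension. (This is unrelated to the canonical algebras of \cite{EL}.)

The obstruction to a simple axiomatisation is a pigeonhole principle.

\begin{defin}
Let $d\geq1$, and take distinct variables $A_0,\dots,A_d$, $E_1,\dots,E_d$ and
$Q_j$ for $1\leq j<2^d$. For $I\subseteq\{1,\dots,d\}$ let $\eta_I$ be
obtained from $A_0\ilor\cdots\ilor A_d$ by replacing $A_i$ with $E_i$ for each
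$i\in I$. Then $\PH_d$ is the formula
\begin{multline*}
A_0\ilor\bigl(E_1\land(A_1\ilor A_1)\bigr)\ilor\cdots\ilor
\bigl(E_d\land(A_d\ilor A_d)\bigr)\\
\to\ \up\Bigl(\bigl(\eta_\emptyset\land\lnot\bigvee_jQ_j\bigr)\lor
\bigvee_{I\neq\emptyset}\bigvee_j\bigl(\eta_I\land(Q_j\ilor Q_j)\bigr)\Bigr).
\end{multline*}
\end{defin}

\begin{prop}\label{prop:PH}
$\PH_d$ is valid in every Boolean algebra, and indeed in every
join-semilattice.
\end{prop}
\begin{proof}
Let $b$ satisfy the antecedent. Then $b=a_0+\sum_{i=1}^d(a_i^0+a_i^1)$, where
$a_0$ satisfies $A_0$, both $a_i^0$ and $a_i^1$ satisfy $A_i$, and
$a_i^0+a_i^1$ satisfies $E_i$. For $\nu\in\{0,1\}^d$ the element
$x_\nu=a_0+\sum_ia_i^{\nu_i}$ lies below $b$ and satisfies $\eta_\emptyset$.
If some $x_\nu$ satisfies no $Q_j$, we are done. Otherwise there are
$\nu\neq\nu'$ such that $x_\nu$ and $x_{\nu'}$ satisfy the same $Q_j$. Then
$x_\nu+x_{\nu'}\leq b$ satisfies $\eta_I\land(Q_j\ilor Q_j)$, where
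$I=\{i\mid\nu_i\neq\nu_i'\}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Sigma_k$ be the set of formulas in $\Sch$ that are canonical or contain
at most $k$ variables. Then $\Sigma_k\nvdash\PH_{k+3}$.

Hence, if $\X$ is unbounded, every axiomatisation of $\Log(\X)$ contains, for
each $k$, a non-canonical formula with more than $k$ variables. In particular
this holds for LTP.
\end{thm}

The second statement follows from the first by Propositions~\ref{prop:sch}
and~\ref{prop:PH}. To prove the first we associate a frame $F(G)$ with each
graph $G$. It refutes $\PH_d$ if $G$ has small chromatic number, and it
validates $\Sch$ if $G$ is small and has enough loops.

\subsection{Frames from graphs}

Graphs are undirected, may be infinite, and may have loops. Fix $d\geq1$ and
$m\geq2$, let $n=3m(d+1)$, and let $W=T^n$. Divide the coordinates into
\emph{blocks} $0,\dots,d$ of size $3m$. The group $\Gamma$ of permutations of
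the coordinates that preserve each block acts on $W$ by automorphisms.

An element of $W$ is \emph{balanced} in a block if it takes each of the values
$0,*,1$ exactly $m$ times there. The elements that are balanced in all blocks
form a single $\Gamma$-orbit $\Omega$. Order $W$ coordinatewise by $0<*<1$,
give these three values the weights $0,1,2$, and let $\|x\|$ be the total
weight of $x$. Thus $\|x\|=n$ on $\Omega$.

\begin{lemma}\label{lem:blocks}
Let $z\in x+y$ in $W$. Then $x,y\leq z$, and within any block:
\begin{enumerate}
\item if $x$ and $z$ are balanced, then $x=z$, and likewise for $y$;
\item if $x$ and $y$ are balanced and $z$ is constantly $1$, then $y=-x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities are clear, and (1) follows by comparing weights. In (2) the
weights of $x$ and $y$ add up to at least $2$ at each of the $3m$ coordinates,
and to $6m$ in total. So they add up to exactly $2$ at each coordinate.
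\end{proof}

The \emph{cube} of $x\in\Omega$ consists of the $c=2^{d+1}$ elements obtained
by applying $-$ to $x$ in some set of blocks. The cubes partition $\Omega$.
Call $x,y\in\Omega$ \emph{twins} if $y=x$ or $y=-x$, and \emph{neighbours} if
they lie in the same cube and are not twins. Both relations are preserved by
$\Gamma$.

\begin{defin}
Let $G$ be a graph. A \emph{marking} of a set $Y\subseteq W$ sends each
element of $Y\setminus\Omega$ to its $\Gamma$-orbit and each element of
$Y\cap\Omega$ to a vertex of $G$, so that twins receive the same vertex and
neighbours receive adjacent vertices.

The points of the frame $F(G)$ are the vertices of $G$ and the $\Gamma$-orbits
other than $\Omega$. Its zero is the orbit $\{0\}$. Its involution fixes the
vertices and is induced by that of $W$ on the orbits. Finally, $u\in s+t$ iff
there are $z\in x+y$ in $W$ and a marking of $\{x,y,z\}$ sending $x,y,z$ to
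$s,t,u$.
\end{defin}

A \emph{quotient} of $G$ is a graph whose vertices are the classes of a
partition of $G$, where two classes, possibly equal, are adjacent iff they
have adjacent members.

\begin{lemma}\label{lem:quotient}
If $G'$ is a quotient of $G$, then the quotient map, extended by the identity
on orbits, is a reduction $f:F(G)\to F(G')$.
\end{lemma}
\begin{proof}
Only the back condition needs proof. Let $f(u)\in s'+t'$ be witnessed by
$z\in x+y$ and a marking $\mu'$. We need a marking $\mu$ of $\{x,y,z\}$ with
$f\circ\mu=\mu'$ and $\mu(z)=u$. If $z\in\Omega$, then
$\{x,y,z\}\cap\Omega=\{z\}$ by Lemma~\ref{lem:blocks}(1), and we put
$\mu(z)=u$. If $z\notin\Omega$, at most the values at $x$ and $y$ have to be
lifted. Lift them to a single vertex if $x$ and $y$ are twins, to an edge if
they are neighbours, and arbitrarily otherwise.
\end{proof}

\begin{lemma}\label{lem:refute}
If $G$ has an edge and a proper colouring with $2^d-1$ colours, then $\PH_d$
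is not valid in $F(G)$.
\end{lemma}
\begin{proof}
In $W$, let $A_i$ denote the orbit of elements that are balanced in block $i$
and $0$ elsewhere. Let $E_i$ denote the orbit of the element that is $1$ in
block $i$ and $0$ elsewhere. Then $\eta_I$ denotes the orbit $O_I$ of elements
that are $1$ in the blocks in $I$ and balanced in the other blocks. The
antecedent of $\PH_d$ holds on $O_{\{1,\dots,d\}}$, since $1\in t+(-t)$ for
all $t\in T$.

In $F(G)$, let $A_i$ and $E_i$ be true exactly at these same orbits, and let
the $Q_j$ denote the colour classes. Let $\bullet$ be the graph with one
looped vertex. The orbit map $W\to F(\bullet)$ is a reduction, because
$\Gamma$ acts by automorphisms, and so is $F(G)\to F(\bullet)$ by
Lemma~\ref{lem:quotient}. The computation in $W$ therefore transfers to
$F(G)$: the antecedent is satisfied somewhere, $\eta_\emptyset$ denotes the
set of vertices, and $\eta_I$ denotes $\{O_I\}$ for $I\neq\emptyset$.

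Every vertex satisfies some $Q_j$. Suppose $O_I\in g+g'$, where
$I\neq\emptyset$ and $g,g'$ are vertices, and let $z\in x+y$ be a witness. By
Lemma~\ref{lem:blocks}, $y$ is obtained from $x$ by applying $-$ exactly in
the blocks in $I$. As $0\notin I$, the elements $x$ and $y$ are neighbours. So
$g$ and $g'$ are adjacent and have different colours. Thus the consequent of
$\PH_d$ is satisfied nowhere.
\end{proof}

\subsection{Representing graphs with loops}

Call a non-empty graph \emph{rich} if for any two vertices, possibly equal,
there is a looped vertex adjacent to both.

\begin{lemma}\label{lem:represent}
Given $d$ and $q$, the following holds for all sufficiently large $m$: for
every rich graph $G$ with at most $q$ vertices, $W$ reduces to $F(G)$.
\end{lemma}

We use the Lov\'asz local lemma in the following form. Consider finitely many
events, each determined by a specified non-empty set of variables from an
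independent family. Suppose that for each event $A$ the probabilities of the
events sharing a variable with $A$, including $A$, add up to at most $1/4$.
Then with positive probability none of the events occurs. This is
\cite[Lemma~5.1.1]{AS} with weights $2\Pr(A)$.

\begin{proof}[Proof of Lemma~\ref{lem:represent}]
Any marking $\lambda$ of all of $W$ commutes with $-$, sends only $0$ to zero,
and satisfies the forth condition. Consider the back condition for
$\lambda(z)\in s+t$. After moving a witness by an element of $\Gamma$, we have
$z\in x+y$ and a marking sending $x,y,z$ to $s,t,\lambda(z)$. If $z\in\Omega$,
then each of $x,y$ equals $z$ or lies outside $\Omega$, so $\lambda(x)=s$ and
$\lambda(y)=t$. The same conclusion holds if $x,y\notin\Omega$.

The remaining cases are described by \emph{demands}. A demand is a tuple
$(z,x,y,s,t)$ such that $z\in x+y$, $z\notin\Omega$, at least one of $x,y$ is
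in $\Omega$, and $x\mapsto s$, $y\mapsto t$ is a marking. Let $\Gamma_z$ be
the stabiliser of $z$. An element $\gamma\in\Gamma_z$ \emph{meets} the demand
if $\lambda(\gamma x)=s$ and $\lambda(\gamma y)=t$. If all demands are met,
then $\lambda$ satisfies the back condition. It is then also onto, by the
demands in which $z$ and $y$ are constantly $1$.

For each $z$ it is enough to keep one demand from each $\Gamma_z$-orbit. The
orbit of $(x,y)$ is determined by how often $(x,y,z)$ takes each value in
$T^3$ in each block. So we keep at most
\[
p(m)=q^2(3m+1)^{27(d+1)}
\]
demands for each $z$. Call a demand \emph{near} if $\|z\|\leq n+2$, and
\emph{far} otherwise. Put $N=m$ for near demands and $N=m^2/2$ for far ones.

\begin{claim}
If $z$ belongs to a demand and $w\in\Omega$ lies below $z$, then
$|\Gamma_zw|\geq N$.
\end{claim}
\begin{proof}[Proof of the claim]
The orbit is a product over the blocks. In a given block let $a$ be the number
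of coordinates with $w<z=1$, and $b$ the number with $w=0$ and $z=*$. Then $w$
and $z$ differ at $a+b$ coordinates of the block. The group $\Gamma_z$
permutes the coordinates where $z=1$, and independently those where $z=*$.
Hence the block contributes a factor of at least
\[
\binom{m+b}{b}\ \text{ if }a=0,\qquad
(m+1)\binom{m-1+b}{b}\ \text{ if }a=1,\qquad
\binom{m+a}{a}\ \text{ if }a\geq2.
\]
This is at least $m$ if $a+b\geq1$, and at least $m^2/2$ if $a+b\geq2$. Now
$w\neq z$, and in the far case they differ at two or more coordinates, in one
block or in several. The claim follows.
\end{proof}

Fix a demand. Say that $\gamma\in\Gamma_z$ \emph{uses} the one or two cubes
containing those of $\gamma x,\gamma y$ that lie in $\Omega$. We choose
$r=\lceil N/(4c)\rceil$ elements of $\Gamma_z$, no two of which use a common
cube. This can be done greedily. After $j<r$ choices the used cubes contain at
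most $2cj$ points. By the claim, a uniformly random $\gamma\in\Gamma_z$ sends
$x$ or $y$ to one of them with probability at most $4cj/N<1$.

Now form $\lambda$ by choosing a marking of each cube uniformly and
independently. A marking of at most two points of a cube extends to the whole
cube: copy the values to their twins, and give all other points a looped
vertex adjacent to these values. A cube has at most $q^c$ markings. Therefore
each $\gamma\in\Gamma_z$ meets the demand with probability at least $q^{-2c}$.
The \emph{bad event} of the demand is that none of the $r$ chosen elements
meets it. By independence its probability is at most
\[
(1-q^{-2c})^r\leq e^{-\varepsilon N},\qquad\text{where }
\varepsilon=q^{-2c}/(4c),
\]
and it is determined by the markings of at most $2r\leq2m^2$ cubes.

If a cube is used for a near demand at $z$, then it contains a point below
$z$, and that point differs from $z$ in at most two coordinates. So a given
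cube is used for at most $c(3n)^2p(m)$ near demands. There are at most
$3^np(m)$ far demands altogether. The probabilities of the bad events sharing
a cube with a given one thus add up to at most
\[
2m^2c(3n)^2p(m)\,e^{-\varepsilon m}+3^np(m)\,e^{-\varepsilon m^2/2}.
\]
Here $c$ and $\varepsilon$ do not depend on $m$, $p$ is a polynomial, and $n$
is linear in $m$. So the bound tends to $0$. For large $m$ the local lemma
gives a marking $\lambda$ under which all demands are met.
\end{proof}

\subsection{Canonical extensions}

We need two facts from topology. Every non-empty compact metric space is a
continuous image of the Cantor space. Also, if the sphere $S^r$ is covered by
at most $r+1$ closed sets, then one of them contains a pair of antipodal
points. This is the Lyusternik--Shnirel'man form of the Borsuk--Ulam theorem
\cite[Theorem~2.1.1]{Matousek}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
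Let $d=k+3$ and let $\Sigma\subseteq\Sigma_k$ be finite. It suffices to find a
frame that validates $\Sigma$ but not $\PH_d$. Choose $l\geq k$ so that each
formula of $\Sigma$ has at most $l$ variables. Let $q=3\cdot2^l$, and take $m$
as in Lemma~\ref{lem:represent}.

Let $\pi$ map the Cantor space $Z$ continuously onto the sphere of dimension
$2^l$. Make $Z$ into a graph by joining $v$ and $v'$ when $\pi(v)=-\pi(v')$.
The sign of the first non-zero coordinate of $\pi(v)$ is a proper
$2$-colouring of $Z$. Let $G_0$ be the disjoint union of $Z$ and a complete
loopless graph on $2^k+1$ vertices. Let $G$ consist of three copies of $G_0$,
together with all edges between different copies. Then $G$ has a proper
colouring with $3(2^k+1)\leq2^d-1$ colours. By Lemma~\ref{lem:refute}, $F(G)$
refutes $\PH_d$.

As a set, $F(G)$ consists of three Cantor spaces and finitely many further
points. Taking the latter to be isolated makes it a Stone space.

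\begin{claim}
Let $X_1,\dots,X_j\subseteq F(G)$. Suppose that $j\leq k$, or that $j\leq l$
and the sets are clopen. Then they lie in a subalgebra of $\P F(G)$ that
validates $\Sch$.
\end{claim}
\begin{proof}[Proof of the claim]
Partition each copy of $G_0$ according to membership in $X_1,\dots,X_j$, and
let $G'$ be the resulting quotient of $G$. It has at most $q$ vertices. In
each copy some class contains an edge. If $j\leq k$, this follows by applying
the pigeonhole principle to the complete graph. In the other case, the images
under $\pi$ of the traces of the classes on $Z$ form a cover of the sphere by
at most $2^l$ closed sets, and one of these contains antipodal points.

Any two classes avoid one of the three copies, and a looped class of that copy
is adjacent to both. So $G'$ is rich, and $F(G')$ validates $\Sch$ by
Lemma~\ref{lem:represent} and Proposition~\ref{prop:sch}. By
Lemma~\ref{lem:quotient}, the preimages of the subsets of $F(G')$ form a
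subalgebra isomorphic to $\P F(G')$, and it contains $X_1,\dots,X_j$.
\end{proof}

By the claim, $F(G)$ validates the members of $\Sigma$ with at most $k$
variables. The same quotient construction shows that any finitely many clopen
sets lie in a subalgebra consisting of clopen sets. So the clopen sets form a
subalgebra $\mathfrak A$ of $\P F(G)$, and by the claim $\mathfrak A$
validates all of $\Sigma$. It remains to check that $\P F(G)$ is the canonical
extension of $\mathfrak A$, for then it also validates the canonical members
of $\Sigma$.

The canonical extension is the powerset algebra of the ultrafilter structure
of $\mathfrak A$, and the ultrafilters are the points of $F(G)$. In the
ultrafilter structure, $u$ is related to $s,t$ iff $u\in X\ilor Y$ for all
clopen $X\ni s$ and $Y\ni t$. This certainly holds if $u\in s+t$.

For the converse, note that adjacency in $G$ is a closed relation. For each of
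the finitely many triples $z\in x+y$ in $W$, the set of triples of values of
its markings is therefore closed. Hence the relation $u\in s+t$ is closed. If
it fails at $(s,t,u)$, it fails throughout a clopen neighbourhood
$X\times Y\times U$, and then $u\notin X\ilor Y$. Thus the two relations
agree. Since $-$ is a homeomorphism and $\{0\}$ is clopen, the same is true
for $\iland$, $\ilnot$ and $\ibot$.
\end{proof}

The only internal connective in $\PH_d$ is $\ilor$, and canonical extensions
commute with dropping operations. So the proof also applies to smaller
languages.

\begin{cor}\label{cor:lattices}
Consider a class of join-semilattices in the language with $\ilor$ as the only
internal connective, or a class of lattices in the language with $\ilor$ and
$\iland$. If the class contains Boolean lattices of unbounded size, then every
axiomatisation of its logic contains non-canonical formulas with arbitrarily
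many variables.
\end{cor}

\subsection{Schematic proof systems}

A \emph{schematic system} is a set of rules $\phi_1,\dots,\phi_r/\psi$, with
axioms as the case $r=0$. Its theorems form the least set of formulas closed
under all substitution instances of the rules. We do not require the rules to
be sound for entailment.

\begin{thm}\label{thm:dichotomy}
For a class $\X$ of Boolean algebras the following are equivalent.
\begin{enumerate}
\item $\X$ is bounded.
\item $\Log(\X)$ is the set of theorems of a finite schematic system.
\item For some $k$, $\Log(\X)$ is the set of theorems of a schematic system
with at most $k$ variables in each rule.
\item For some $k$, $\Log(\X)$ is axiomatised by formulas each of which is
canonical or has at most $k$ variables.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). The algebras $\P B$ with $B\in\X$ generate the same variety as a
single finite BAO. By Baker's theorem \cite{Baker}, a finite algebra of finite
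signature that generates a congruence-distributive variety has a finite
equational basis. Adding this basis, written as formulas, to the minimal
Hilbert system gives (2). Clearly (2) implies (3), and (4) implies (1) by
Theorem~\ref{thm:main}.

Assume (3), and discard the rules that are never applied in a derivation. Let
$\phi_1,\dots,\phi_r/\psi$ be a remaining rule, and let $\phi$ be the
conjunction of its premises. There is a substitution $\tau$ with
$\tau\phi\in\Log(\X)$. As in unification for discriminator varieties
\cite{Burris}, define
\[
\sigma(P)=(\Box\phi\land P)\lor(\lnot\Box\phi\land\tau P).
\]
For $B\in\X$ and $H:\Fm\to\P B$ we have $H\circ\sigma=H$ if $H(\phi)=B$, and
$H\circ\sigma=H\circ\tau$ otherwise. So $\sigma\phi\in\Log(\X)$, and the rule
gives $\sigma\psi\in\Log(\X)$. If $H(\phi)=B$, it follows that
$H(\psi)=H(\sigma\psi)=B$. Thus $\Box\phi\to\psi$ belongs to $\Log(\X)$.

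In every BAO, $\Box$ fixes the top element. So in a BAO validating
$\Box\phi\to\psi$, all instances of the rule preserve validity. These formulas
therefore axiomatise $\Log(\X)$, and each has at most $k$ variables. This
proves (4).
\end{proof}

The last argument also covers sequent calculi and natural deduction systems
that derive exactly the valid finite sequents of formulas. Suppose that such a
system has finitely many rule schemes, with no side conditions, and that each
context variable keeps to one side of the sequent arrow. Read sequents as
implications and context variables as propositional variables. Then $\Log(\X)$
is closed under the resulting rules, and every application of an original rule
is a substitution instance of one of them, up to classical equivalence. As
above, $\Log(\X)$ is finitely axiomatisable, so $\X$ is bounded.

\section{Finite models}\label{sec:finite}

A finite axiomatisation would have given a test for whether a finite algebra
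is a model of LTP. In fact there is no such test of any kind.

\begin{thm}\label{thm:undec}
It is undecidable whether a finite BAO validates all theorems of LTP. It is
also undecidable whether it embeds in $\P B$ for some Boolean algebra $B$.
\end{thm}

A \emph{$3$-frame} will mean a non-empty set $S$ with commuting equivalence
relations $\equiv_1,\equiv_2,\equiv_3$ whose composition is $S\times S$. An
example is a product $U_1\times U_2\times U_3$, where $\equiv_i$ is agreement
outside coordinate $i$. Call $S$ \emph{representable} if there is a map $h$
from such a product onto $S$ that sends every $\equiv_i$-class onto a
$\equiv_i$-class. For finite $S$ the sets $U_i$ can then be taken countable,
by the L\"owenheim--Skolem theorem.

Hirsch, Hodkinson and Kurucz \cite{HKK} proved that representability of finite
$3$-frames, equivalently validity of the product logic $\mathrm{S5}^3$ in
them, is undecidable. Santocanale \cite{Santocanale} has applied this to
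relational lattices. We apply it by letting three disjoint parts of a Boolean
algebra act as the three coordinates.

Let $S$ be a finite $3$-frame. For $I\subseteq\{1,2,3\}$ let $\approx_I$ be
the equivalence relation generated by the $\equiv_i$ with $i\notin I$. For
$\alpha,\beta\in T^3$ put
\[
I(\alpha)=\{i\mid\alpha_i=*\},\qquad
I(\alpha,\beta)=\{i\mid\alpha_i=*,\ \beta_i=0\}.
\]

\begin{defin}
The points of the frame $F_S$ are the pairs $(\alpha,K)$, where
$\alpha\in T^3$ and $K$ is an $\approx_{I(\alpha)}$-class. Its zero is
$(000,S)$, and $-(\alpha,K)=(-\alpha,K)$. We put
$(\rho,M)\in(\alpha,K)+(\beta,L)$ iff $\rho\in\alpha+\beta$, the set $M\cup K$
lies in one $\approx_{I(\alpha,\beta)}$-class, and $M\cup L$ lies in one
$\approx_{I(\beta,\alpha)}$-class.
\end{defin}

Observe that $(111,S)\in u+(111,S)$ for every point $u$. So a map from a
Boolean algebra to $F_S$ that satisfies the other conditions on reductions is
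automatically onto.

\begin{lemma}\label{lem:three}
$S$ is representable iff some Boolean algebra reduces to $F_S$.
\end{lemma}
\begin{proof}
Let $h:U_1\times U_2\times U_3\to S$ be a representation with countable $U_i$,
and let $C$ be the countable atomless Boolean algebra. We first construct maps
$g_i:C\setminus\{0,1\}\to U_i$ with $g_i(-x)=g_i(x)$ such that
\begin{equation}\label{eq:generic}
\text{for all }z\neq0\text{ and }u,u'\in U_i,\quad
z=x+y\text{ for some }x\in g_i^{-1}(u),\ y\in g_i^{-1}(u').
\end{equation}
Treat the countably many triples $(z,u,u')$ in turn. At each step consider the
finite subalgebra generated by $z$ and the elements that already have values.
Split one of its atoms below $z$ into three non-zero parts $p_1,p_2,p_3$, and
let $x=z\cdot(-p_1)$ and $y=z\cdot(-p_2)$. Then $x,-x,y,-y$ are distinct and
new, so they can be given the required values. At the end, give each remaining
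complementary pair an arbitrary value.

For $x\in C^3$ let $f(x)=(\alpha,K)$, where $\alpha$ is the image of $x$ in
$T^3$ and $K$ is the $\approx_{I(\alpha)}$-class of $h(u)$, for any tuple $u$
with $u_i=g_i(x_i)$ on $I(\alpha)$. This is well defined, commutes with $-$,
and sends only $0$ to zero. The forth condition holds because $(x+y)_i=x_i$
whenever $y_i=0$.

For the back condition let $f(z)\in(\alpha,K)+(\beta,L)$, and let $w$ be a
tuple defining $f(z)$. As $h$ is a representation, there is a tuple $u$
agreeing with $w$ on $I(\alpha,\beta)$ with $h(u)\in K$. Likewise there is
$u'$ agreeing with $w$ on $I(\beta,\alpha)$ with $h(u')\in L$. Choose
$x_i,y_i$ according to $(\alpha_i,\beta_i)$:
\begin{itemize}
\item for $(*,*)$, apply \eqref{eq:generic} to $z_i,u_i,u_i'$;
\item for $(*,0)$, take $x_i=z_i$ and $y_i=0$;
\item for $(*,1)$, take any $x_i\in g_i^{-1}(u_i)$ and $y_i=1$.
\end{itemize}
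The other cases are symmetric or forced. Then $z=x+y$, $f(x)=(\alpha,K)$ and
$f(y)=(\beta,L)$.

Conversely, let $f:B\to F_S$ be a reduction, and write
$f(b)=(\pi(b),\kappa(b))$. The map $\pi$ is monotone, and $\pi(b)=000$ only
for $b=0$. By the back condition, $1=e_1+e_2+e_3$ for elements with
$\pi$-values $100$, $010$ and $001$. By monotonicity these are pairwise
disjoint, and $\pi(b\cdot e_i)$ is $0$ outside coordinate $i$. The forth
condition for $b=\sum_ib\cdot e_i$ then gives $\pi(b)_i=\pi(b\cdot e_i)_i$.
Consequently $Y=\{b\mid\pi(b)={*}{*}{*}\}$ can be identified with the product
of the sets $U_i=\{b\leq e_i\mid\pi(b)_i=*\}$. For $b\in Y$ let $h(b)$ be the
only element of $\kappa(b)$. Then $h$ maps $Y$ onto $S$.

By symmetry it suffices to consider $\equiv_1$. Let $b\in Y$ and
$w=b\cdot(e_2+e_3)$. Then $\pi(w)=0{*}{*}$, so $\kappa(w)$ is a
$\equiv_1$-class of $S$. For each $b'\equiv_1b$ in $Y$, the forth condition
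for $b'=w+b'\cdot e_1$ gives $h(b')\in\kappa(w)$. On the other hand, for
$s\in\kappa(w)$ we have
\[
f(-w)=(1{*}{*},\kappa(w))\in({*}{*}{*},\{s\})+(100,S).
\]
So $-w=y+e$ with $f(y)=({*}{*}{*},\{s\})$ and $\pi(e)=100$. The element $e$ is
disjoint from $e_2$ and $e_3$. Hence $-y\in Y$ agrees with $b$ on $e_2$ and
$e_3$, and $h(-y)=s$. Thus $h$ maps the $\equiv_1$-class of $b$ onto
$\kappa(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
If $S$ is representable then, by Lemma~\ref{lem:three}, $\P F_S$ embeds in
some $\P B$. Any BAO with such an embedding validates LTP. Suppose, finally,
that $\P F_S$ validates LTP. Take a variable $R_u$ for each $u\in F_S$, and
let $\xi$ be the conjunction of all formulas
\begin{gather*}
\bigvee_uR_u,\qquad \lnot(R_s\land R_t)\ \ (s\neq t),\qquad
\ibot\leftrightarrow R_0,\\
\ilnot R_u\leftrightarrow R_{-u},\qquad
(R_s\ilor R_t)\leftrightarrow\bigvee_{u\in s+t}R_u.
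\end{gather*}
The assignment $R_u\mapsto\{u\}$ refutes $\lnot\Box\xi$ in $F_S$, so this
formula is not a theorem of LTP. Hence $H(\xi)=B$ for some Boolean algebra $B$
and some $H:\Fm\to\P B$. Sending the elements of $H(R_u)$ to $u$ gives a
reduction $B\to F_S$, and so $S$ is representable. As $\P F_S$ is computable
from $S$, both problems are undecidable.
\end{proof}

\section{Conclusion}

Relative to LTP, valuational team semantics has a simple axiomatisation in the
full language. LTP itself has none: any finite complete proof system for it
needs something beyond schematic rules on formulas, such as the labels of
\cite{EL} or the side condition of \cite{GV}. Restricting the semantics to
powerset algebras, or to any other unbounded class, does not change this.

We leave two questions open. The formulas $\PH_d$ hold in all semilattices,
and we do not know whether LTP is finitely axiomatisable over its
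$\ilor$-fragment. Also, the proof of Theorem~\ref{thm:undec} uses an atomless
algebra, and we do not know whether its first statement holds for $\Log(\X)$
whenever $\X$ is unbounded.

\end{document}
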